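\documentclass[aps,pra,twocolumn,amsmath,amssymb,amsfonts]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{Exact Stability Results For Soliton Filaments And Checkerboard Crystals In Dipolar Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipolar interactions couple the condensates in a stack of disjoint quasi-one-dimensional tubes, and simulations have indicated that they bind solitons into filaments and checkerboard crystals. We study both structures analytically, for an arbitrary number of tubes. We prove that filaments are ground states that remain stable for all times, however weak the dipoles are, and we find their exact binding threshold. In contrast, the checkerboard is not metastable in the geometries proposed for it: every nodeless mirror-symmetric crystal with $M$ periods has at least $2M-2$ exponentially growing modes. Finally, we show that dipoles normal to the stack do support a checkerboard crystal, of small contrast, which is nonlinearly stable in periodic stacks of any size.
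\end{abstract}
\maketitle

\section{Introduction}

The long range of the dipole-dipole interaction allows ultra-cold gases to act on each other without exchanging particles \cite{Lahaye,Chomaz}. This inter-site coupling shifts the collapse threshold of a Bose-Einstein condensate (BEC) in a deep lattice \cite{Mueller}, and it has been observed directly between closely spaced dysprosium layers \cite{Du}. It may hence build two-dimensional structures out of solitons, which are themselves one-dimensional objects.

This idea is due to {\L}akomy, Nath and Santos \cite{LNS}, who simulated a stack of quasi-1D dipolar BECs after a quench. For attractive inter-site interactions they found soliton filaments. For repulsive ones they found a checkerboard of solitons, which they interpreted as a metastable crystal. Their phase diagrams concern three and four tubes and finite evolution times. Soliton dimers and trimers were later studied variationally and numerically \cite{Molecules}, and transient stripes and checkerboards were obtained by parametric driving \cite{Nadiger}. For dipoles normal to the stack, the uniform state is known to become unstable against staggered modulations \cite{Polvara}, while checkerboard order has been predicted for strongly correlated tubes \cite{Kollath}. Alternating domains have also been found numerically in overlapping dipolar mixtures \cite{Mixtures}. Rigorous results exist for the ground state of a single trapped tube \cite{Bao} and for locally coupled solitons \cite{Bhattarai}. To our knowledge, the stability of filaments and crystals in the stack has been neither proved nor disproved.

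In this paper we obtain three exact results for the mean-field equations of the stack. First, filaments of any length exist and are nonlinearly stable, with no lower bound on the dipole strength. Second, in both crystal geometries proposed in Ref.~\cite{LNS}, a stationary nodeless checkerboard with two or more periods is dynamically unstable for all values of the parameters. Third, turning the dipoles normal to the stack removes this obstruction. A checkerboard then emerges continuously from the uniform state, and we give a sharp criterion for its stability, together with an explicit range of periods in which the criterion holds. None of the proofs relies on numerics.

\section{Model}

We consider $N$ tubes parallel to $z$, centered at $y=j\Delta$, without hopping or axial confinement. We set $\hbar=m=l_\perp=1$, where $l_\perp$ is the transverse oscillator length. The axial wave functions, with densities $n_j=|\psi_j|^2$, obey \cite{LNS}
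\begin{equation}
i\partial_t\psi_j=\left[-\tfrac12\partial_z^2+\Phi_j\right]\psi_j,\quad
\Phi_j=\sum_m U_{jm}*n_m .
\label{GP}
\end{equation}
For dipoles along the axis $e\in\{x,y,z\}$, the kernel has the Fourier transform
\begin{align}
\hat U_{jm}(k)&=\frac{g}{2\pi}\delta_{jm}+\frac{g_d}{3}F_e\big((j-m)\Delta,k\big),\\
F_e(y,k)&=\int\!\frac{d^2p}{\pi}\left(\frac{3p_e^2}{p^2+k^2}-1\right)e^{-p^2/2+ip_yy},
\end{align}
where $p^2=p_x^2+p_y^2$ and $p_z\equiv k$. Here $g=4\pi a$ and $g_d=3a_{dd}$, with $a$ the scattering length and $a_{dd}$ the dipolar length. Equation~\eqref{GP} conserves the populations $\nu_j=\int n_j\,dz$ and the energy
\begin{equation}
E=T+\tfrac12B(n,n),\qquad T=\tfrac12\sum_j\int|\psi_j'|^2dz,
\end{equation}
where $B(n,\tilde n)=\sum_{jm}\int n_j\,(U_{jm}*\tilde n_m)\,dz$.

Two representations of the kernel will be needed. Separating the $k$-independent part gives
\begin{equation}
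\hat U_{jm}(k)=U^\infty_{jm}-\int\! d^2p\;w(\bm p)\,\frac{e^{ip_y(j-m)\Delta}}{p^2+k^2},
\label{rep}
\end{equation}
where $\pi e^{p^2/2}w$ equals $-g_dp_x^2$, $-g_dp_y^2$ and $g_dp^2$ for $e=x,y,z$, respectively. In real space, $U_{jm}$ is thus a delta function plus an integrable function. Alternatively, inserting $(p^2+k^2)^{-1}=\frac12\int_1^\infty ds\,e^{-(s-1)(p^2+k^2)/2}$, we find
\begin{equation}
F_e=-2e^{-y^2/2}+3\int_1^\infty\! ds\,c_e(s)\,e^{-k^2(s-1)/2-y^2/2s},
\label{heat}
\end{equation}
with $c_x=1/s^2$ and $c_y=(s-y^2)/s^3$.

Since $\hat U$ is bounded and $\|\psi_j\|_\infty^2\le\|\psi_j\|_2\|\psi_j'\|_2$, the energy and the populations control the $H^1$ norm, and Eq.~\eqref{GP} has unique global solutions in $H^1$. We call a set of states \emph{stable} if it is orbitally stable in this norm. That is, a solution stays arbitrarily close to the set for all times if it starts close enough, up to a common translation and one phase per tube.

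\section{Linear regime: Bogoliubov modes}
\label{sec:lin}

Let $\psi_j=u_je^{-i\mu_jt}$, with $u_j>0$, be a stationary state with periodic boundary conditions along $z$. A perturbation $u\to u+f+ih$ evolves as $\partial_tf=L_-h$, $\partial_th=-L_+f$, where
\begin{align}
(L_-h)_j&=\left(-\tfrac12\partial_z^2+\Phi_j-\mu_j\right)h_j,\\
\langle f,L_+f\rangle&=\langle f,L_-f\rangle+2B(uf,uf).
\end{align}
Since $L_-u=0$, we have
\begin{equation}
\langle h,L_-h\rangle=\tfrac12\sum_j\int n_j\left[(h_j/u_j)'\right]^2dz .
\label{Lminus}
\end{equation}
Hence $L_-$ is positive, with compact inverse, on the space $\mathcal X$ defined by $\int u_jf_j\,dz=0$ for all $j$. The squared Bogoliubov frequencies $\omega^2$ are the min-max values on $\mathcal X$ of
\begin{equation}
\langle f,L_+f\rangle\big/\langle f,L_-^{-1}f\rangle .
\label{minmax}
\end{equation}
In consequence, each independent negative direction of $L_+$ in $\mathcal X$ yields an exponentially growing mode.

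For a uniform density $n_0$, the $\omega^2$ are the eigenvalues of $\frac14k^2[k^2+4n_0\hat U(k)]$. The selected pattern depends on the sign of the inter-site coupling. For dipoles along $y$,
\begin{equation}
F_y(y,k)<0\quad\text{for all $k$ and all }|y|\ge2 .
\label{sign}
\end{equation}
Indeed, $c_y$ is negative for $s<y^2$ and positive for $s>y^2$. The integral in Eq.~\eqref{heat} can therefore only grow if the decreasing factor $e^{-k^2(s-1)/2}$ is replaced by its value at $s=y^2$. The remaining integral equals $2[(1+y^2)e^{-y^2/2}-1]/y^2$, which is negative for $|y|\ge2$. We also note that $F_y(0,k)\le F_y(0,0)=1$, and that $F_y(y,0)=-6/y^2$ up to terms of order $e^{-y^2/2}$.

For $g_d>0$ and $\Delta\ge2$, all off-diagonal elements of $\hat U(k)$ are hence negative. By the Perron-Frobenius theorem, the lowest mode is nondegenerate and has the same sign in every tube. The correlated instability of Ref.~\cite{LNS} is thus the dominant one for every $N$ and every unstable $k$.

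For dipoles along $x$ and $g_d>0$ we consider an infinite stack. A mode $e^{i(qj+kz)}$ has $\omega^2=k^2D/4$, where $D(q,k)=k^2+4n_0W(q,k)$ and
\begin{multline}
W=\frac{g}{2\pi}-\frac{2g_d}{3}\Theta_1(q)\\
+g_d\int_1^\infty\frac{ds}{s^2}\,e^{-k^2(s-1)/2}\,\Theta_s(q).
\label{W}
\end{multline}
Here $\Theta_s(q)=\sum_{r\in\mathbb Z}t_s^{r^2}\cos qr$, with $t_s=e^{-\Delta^2/2s}$. The function $W$ is bounded and continuous, and it has bounded derivatives of all orders for $k$ bounded away from zero. Interestingly, this spectrum supports a staggered roton of arbitrarily long wavelength.

\emph{For $\Delta\ge6$ and any $0<k_c\le1$, there are $n_0$ and $g=g_c$ such that $D\ge0$, with zeros only at $\pm Q=\pm(\pi,k_c)$. Both zeros are nondegenerate minima.}

To show this we use the product formula
\begin{equation*}
\Theta_s(q)=\prod_{r\ge1}(1-t_s^{2r})(1+2t_s^{2r-1}\cos q+t_s^{4r-2}),
\end{equation*}
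which gives $0<\Theta_s(\pi)\le1$ and $\bar\Theta_s\equiv\Theta_s(q)-\Theta_s(\pi)\ge0$. With $x=k^2$ we have $\partial_xW(\pi,k)=-g_db(x)$, where
\begin{equation}
b(x)=\frac12\int_1^\infty ds\,\frac{s-1}{s^2}\,e^{-x(s-1)/2}\,\Theta_s(\pi)
\end{equation}
is positive, with $b'<0$. We put $b_c=b(k_c^2)$, choose $4n_0g_d=1/b_c$, and fix $g_c$ by $D(Q)=0$. Then
\begin{align}
b_cD(q,k)&=\int_{k_c^2}^{k^2}[b_c-b(x)]\,dx+H(q,k),\label{DH}\\
H(q,k)&=\int_1^\infty\frac{ds}{s^2}\,e^{-k^2(s-1)/2}\,\bar\Theta_s-\frac23\bar\Theta_1 .
\end{align}
The first term in Eq.~\eqref{DH} is nonnegative and vanishes only at $k=\pm k_c$, quadratically. For $s\le3$ we have $t_s\le e^{-6}$. Since $|\cos qr-(-1)^r|\le r^2(1+\cos q)$, the function $\bar\Theta_s$ then lies between $1.9$ and $2.1$ times $t_s(1+\cos q)$. Keeping only $2\le s\le3$ in the integral, we obtain
\begin{equation}
H\ge(1+\cos q)\left[0.3\,e^{-k^2-\Delta^2/4}-1.4\,e^{-\Delta^2/2}\right].
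\end{equation}
The bracket is positive for $|k|\le2$, which proves the claim in that range. For $|k|\ge2$ we have $H\ge-2.8\,e^{-18}$, whereas the first term in Eq.~\eqref{DH} is at least $2[b(1)-b(2)]$. The interval $2\le s\le3$ alone contributes more than $\frac29\times0.23\times0.99>0.05$ to the latter, so that $D>0$ there as well.

\section{Filamentation}

We take the dipoles along $y$, with $g_d>0$, $\Delta\ge2$ and $N\ge2$ infinitely long tubes. Let $\mathcal E(\nu)$ be the infimum of $E$ at fixed populations $\nu=(\nu_1,\dots,\nu_N)$. A filament is a state that attains this infimum with all $\nu_j>0$. Its existence is not obvious, since at large axial distances any two solitons repel each other, whether or not they share a tube.

\emph{Filaments exist, and form a stable set that is compact up to translations, whenever}
\begin{equation}
\sum_m\hat U_{jm}(0)\,\nu_m<0\quad\text{for all }j .
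\label{cond}
\end{equation}
\emph{If $g<0$ and $g_d/|g|\le3/2\pi$, this holds for all populations. In that case every filament is exactly straight: all the densities are even about one common point and have their unique global maximum there.}

We first show that the two parts of any splitting of the filament attract each other on average. For $\alpha_j=\tau_j\nu_j$ with $0\le\tau_j\le1$,
\begin{multline}
\alpha\cdot\hat U(0)(\nu-\alpha)=\sum_j\tau_j(1-\tau_j)\,\nu_j\,[\hat U(0)\nu]_j\\
+\sum_{j<m}\hat U_{jm}(0)\,\nu_j\nu_m(\tau_j-\tau_m)^2 .
\label{split}
\end{multline}
By Eqs.~\eqref{sign} and \eqref{cond}, this is negative unless $\alpha=0$ or $\alpha=\nu$.

Next, let $\phi$ and $\tilde\phi$ be two states with populations $\alpha$ and $\tilde\alpha$ and densities $n$ and $\tilde n$. We merge them into the state $[n_j(z)+\tilde n_j(z-R)]^{1/2}$. The convexity inequality $|(\sqrt{n+\tilde n})'|^2\le|\phi'|^2+|\tilde\phi'|^2$ \cite{LiebLoss} gives
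\begin{equation}
\mathcal E(\alpha+\tilde\alpha)\le E[\phi]+E[\tilde\phi]+I(R),
\label{merge}
\end{equation}
where $I(R)=B(n,\tilde n(\cdot-R))$. Letting $R\to\infty$ shows that $\mathcal E$ is subadditive. Spreading out a state shows that $\mathcal E\le0$, so $\mathcal E$ is also nonincreasing in each population. Equation~\eqref{merge} has two strict consequences.

(i) If $\alpha\cdot\hat U(0)\tilde\alpha<0$, then $\mathcal E(\alpha+\tilde\alpha)<E[\phi]+E[\tilde\phi]$. Indeed, $\int I(R)\,dR=\alpha\cdot\hat U(0)\tilde\alpha$, so $I(R)<0$ for some $R$.

(ii) If $\alpha\cdot\hat U(0)\beta<0$ for some populations $\beta$, then $\mathcal E(\alpha+\beta)<E[\phi]$. Indeed, there is a tube with $\beta_j>0$ in which the potential created by $\phi$ has $\int\Phi_j\,dz<0$. Such a potential always binds in one dimension. For $v_\epsilon=\sqrt\epsilon\,v(\epsilon z)$, with $v$ a normalized Gaussian,
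\begin{equation*}
\int\left(\tfrac12v_\epsilon'^{\,2}+\Phi_jv_\epsilon^2\right)dz
=\epsilon\,v(0)^2\!\int\Phi_j\,dz+o(\epsilon)<0 .
\end{equation*}
Taking $\tilde\phi=\sqrt\delta\,v_\epsilon$ in that tube and $R=0$ lowers the energy at first order in $\delta$. The monotonicity of $\mathcal E$ gives the claim.

The trial state $\psi_j=\sqrt{\nu_j}\,v_\epsilon$ has $E=\frac\epsilon2\,\nu\cdot\hat U(0)\nu\int v^4+o(\epsilon)$, and so $\mathcal E(\nu)<0$. We now apply the profile decomposition \cite{HK}, whose proof is unchanged for vector functions, to any minimizing sequence. It states that a bounded sequence in $H^1$ is, along a subsequence, a sum of fixed profiles $\phi^\ell$ at mutually diverging positions, plus a remainder. The $L^4$ norm of the remainder becomes arbitrarily small as more profiles are retained, and populations and kinetic energies add up asymptotically. The interaction energy is continuous in $L^4$ and vanishes between diverging profiles. Hence
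\begin{equation}
\sum_\ell E[\phi^\ell]\le\mathcal E(\nu),\qquad \nu=\sum_\ell\alpha^\ell+\beta,
\label{prof}
\end{equation}
where $\alpha^\ell$ are the populations of the profiles and $\beta_j\ge0$.

Since $\mathcal E(\nu)<0$, some profile, say $\phi^1$, is nonzero. Suppose that $\alpha^1\ne\nu$. By Eq.~\eqref{split}, either $\alpha^1\cdot\hat U(0)\alpha^\ell<0$ for some $\ell\neq1$, or $\alpha^1\cdot\hat U(0)\beta<0$. Then (i) or (ii), together with subadditivity, gives $\mathcal E(\nu)<\sum_\ell E[\phi^\ell]$, contradicting Eq.~\eqref{prof}.

Thus $\alpha^1=\nu$, and the translated sequence converges to $\phi^1$ in $L^2$ and $L^4$. As $E[\phi^1]\ge\mathcal E(\nu)$, the kinetic energy converges too. Every minimizing sequence therefore has a subsequence that converges in $H^1$, up to translations, to a filament. Stability follows by the argument of Cazenave and Lions \cite{CL}. If solutions starting ever closer to the set of filaments reached a fixed distance from it, then the states at those times, with their populations rescaled to $\nu$, would form a minimizing sequence with no such subsequence.

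To prove the alignment we adapt the Fourier rearrangement of Ref.~\cite{Fourier}. For $g<0$ and $g_d/|g|\le3/2\pi$, all elements of $\hat U(k)$ are nonpositive. Given a filament $\psi$, let $\psi^\#_j$ be the function with Fourier transform $|\hat\psi_j|$. This replacement preserves $T$ and $\nu$. Moreover,
\begin{equation}
\hat n_j(k)=\int\frac{dk'}{2\pi}\,\hat\psi_j(k'+k)\,\hat\psi_j^*(k')
\label{auto}
\end{equation}
implies $|\hat n_j|\le\hat n_j^\#$. Hence $E[\psi^\#]\le E[\psi]$, so $\psi^\#$ is a filament and equality holds. Its stationary equation reads
\begin{equation*}
2\pi\left(\tfrac12k^2-\mu_j\right)|\hat\psi_j|=(-\hat\Phi^\#_j)*|\hat\psi_j| ,
\end{equation*}
where $-\hat\Phi_j^\#=-\sum_m\hat U_{jm}\hat n^\#_m$ is nonnegative, and positive near $k=0$. The right-hand side is thus positive within a fixed distance of the support of $\hat\psi_j$. It follows that $\hat\psi_j\ne0$ almost everywhere, and so $\hat n_j^\#>0$ everywhere.

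By Eq.~\eqref{sign}, equality of the inter-site energies now forces $\hat n_j=Z(k)\,\hat n_j^\#$, with a continuous phase factor $Z$ common to all tubes. Equality in the triangle inequality for Eq.~\eqref{auto} means that shifting the argument of $\hat\psi_j$ by $k$ multiplies its phase factor by $Z(k)$. Therefore $Z(k+k')=Z(k)Z(k')$, so $Z=e^{-ikz_0}$ and $n_j(z)=n_j^\#(z-z_0)$. Since $\hat n^\#_j$ is positive and even, $n_j^\#$ is even and has its unique global maximum at the origin. This completes the proof.

Condition \eqref{cond} yields the exact binding threshold. Let $\Lambda_N$ be the lowest eigenvalue of the matrix $F_y((j-m)\Delta,0)$.

\emph{Filaments with arbitrarily small total population exist if and only if}
\begin{equation}
\frac{g}{2\pi}+\frac{g_d}{3}\Lambda_N<0 .
\label{thr}
\end{equation}

If Eq.~\eqref{thr} holds, every positive multiple of the Perron-Frobenius vector satisfies Eq.~\eqref{cond}. Otherwise $\hat U(0)$ is positive semidefinite. Equation~\eqref{rep} gives $\|\hat U(k)-\hat U(0)\|\le C|k|$, because $\int d^2p\,|w|/p^3$ is finite. In addition,
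\begin{equation*}
\int\frac{dk}{2\pi}|k||\hat n_j|^2\le\|n_j\|_2\|n_j'\|_2\le2\nu_j\|\psi_j'\|_2^2 .
\end{equation*}
Thus $E\ge(1-C'\sum_j\nu_j)\,T>0$ for small populations, and the infimum $\mathcal E=0$ is not attained.

For the spacing $\Delta=6$ of Ref.~\cite{LNS}, Eq.~\eqref{thr} requires $g<0$ and $g_d/|g|<0.573$, $0.643$ and $1.057$ for $N=2$, $3$ and $N\to\infty$. The first value, $|g|/g_d=1.745$, may be compared with the 3D Gaussian estimate $1.78$ for dimers \cite{Molecules}. For equal populations the outermost tubes limit Eq.~\eqref{cond}, and stable filaments are guaranteed for $0<g_d/|g|<0.603$ if $N=3$. This bound grows with $N$ towards $0.658$. It hence suffices for all $N\ge3$ that $a<-0.40\,a_{dd}$, which is about $-6a_0$ for $^{52}$Cr and $-52a_0$ for $^{164}$Dy. In particular, the lower boundary $g_d/|g|=0.09$ of Ref.~\cite{LNS} concerns only the formation of filaments in a quench. Stable filaments exist throughout the ``soliton liquid'' regime below it.

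\section{Checkerboard soliton crystal}
\label{sec:nogo}

Two geometries were proposed in Ref.~\cite{LNS} for the crystal: dipoles along $y$ with $g_d<0$, and dipoles along $z$ with $g_d>0$. Crucially, in both of them $w>0$ almost everywhere in Eq.~\eqref{rep}. A checkerboard of period $\lambda$ has its maxima at $z=0$ and $z=\lambda/2$ in alternate tubes, and it is symmetric about these planes. We use only this symmetry.

\emph{Let $w>0$ almost everywhere, and let $N$, $\Delta$, $g$ and the populations be arbitrary. Any nonuniform stationary state with positive, even, $\lambda$-periodic $u_j$ has at least $2M-2$ exponentially growing modes in a periodic box of length $M\lambda$.}

Such states exist whenever the uniform state is unstable at $k=2\pi/\lambda$, as one sees by minimizing $E$ over even $\lambda$-periodic functions. To prove their instability we cut the translation mode into pieces. For local equations this is a classical device \cite{Local}, and related reflection identities for nonlocal energies appear in Ref.~\cite{LM}. Here the dipolar energy of the cuts can be evaluated exactly.

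The $u_j$ are smooth, and all $u_j'$ vanish at the $2M$ planes $z_i=i\lambda/2$. Let $\chi(z)$ take a constant real value $\chi_i$ on each interval $(z_i,z_{i+1})$. Then $f_j=\chi u_j'$ is continuous and belongs to $H^1$. We impose
\begin{equation}
\sum_i\chi_i=0,\qquad\sum_i(-1)^i\chi_i=0,
\label{chi}
\end{equation}
which leaves $2M-2$ free parameters. Since
\begin{equation*}
2\int u_jf_j\,dz=[n_j(\lambda/2)-n_j(0)]\sum_i(-1)^i\chi_i ,
\end{equation*}
the second condition preserves all $N$ populations at once, so that $f\in\mathcal X$.

Differentiating the stationary equation gives $(L_-u')_j=-u_j\Phi_j'$. We integrate by parts on each interval, where no boundary terms arise, and obtain
\begin{equation}
\langle f,L_+f\rangle=\tfrac12\left[B(\chi n',\chi n')-B(\chi^2n',n')\right].
\label{Q}
\end{equation}
The contact part $U^\infty$ cancels in this difference. For the remainder we introduce $G_p=(p^2-\partial_z^2)^{-1}$, $n_p=\sum_me^{-ip_ym\Delta}n_m$ and $\varphi_p=G_pn_p$. By symmetry $\varphi_p'(z_i)=0$, so that
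\begin{align}
&(p^2-\partial_z^2)(\chi\varphi_p')=\chi n_p'-\xi_p,\\
&\xi_p=\sum_i(\chi_i-\chi_{i-1})\,\varphi_p''(z_i)\,\delta(z-z_i).
\end{align}
Hence $G_p(\chi n_p')=\chi\varphi_p'+G_p\xi_p$. Using this relation twice, together with $\langle\chi\varphi_p',\xi_p\rangle=0$, we find
\begin{equation*}
\langle\chi n_p',G_p\chi n_p'\rangle=\langle\chi^2n_p',\varphi_p'\rangle+\langle\xi_p,G_p\xi_p\rangle .
\end{equation*}
Equations~\eqref{rep} and \eqref{Q} then yield
\begin{equation}
\langle f,L_+f\rangle=-\frac12\int d^2p\;w(\bm p)\,\langle\xi_p,G_p\xi_p\rangle .
\label{key}
\end{equation}

As $G_p$ is strictly positive, it remains to check that $\xi_p\neq0$. By Eq.~\eqref{chi}, a nonzero $\chi$ jumps at some $z_i$. We expand $n_p=\sum_{\ell\ge0}\gamma_\ell(p_y)\cos k_\ell z$, with $k_\ell=2\pi\ell/\lambda$, which gives
\begin{equation}
\varphi_p''(z_i)=-\sum_{\ell\ge1}\frac{k_\ell^2\,\gamma_\ell(p_y)\cos k_\ell z_i}{p_x^2+p_y^2+k_\ell^2},
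\end{equation}
where $\cos k_\ell z_i=\pm1$. Since the state is nonuniform, some $\gamma_\ell$ with $\ell\ge1$ is a nonzero trigonometric polynomial, and so it is nonzero for almost all $p_y$. For such $p_y$ the sum is a meromorphic function of $p_x^2$ with a pole, and therefore has only isolated zeros. Thus $\xi_p\ne0$ for almost all $\bm p$. The form \eqref{key} is negative definite on a subspace of $\mathcal X$ of dimension $2M-2$, and the claim follows from Sec.~\ref{sec:lin}.

The argument also bounds the largest growth rate $\sigma$. Let $J_j(z)=\int_0^z\chi n_j'\,dz'$. Maximizing $2\langle f,h\rangle-\langle h,L_-h\rangle$ with Eq.~\eqref{Lminus} gives $\langle f,L_-^{-1}f\rangle\le\frac12\sum_j\int J_j^2/n_j$, and so
\begin{equation}
\sigma^2\ge\frac{\int d^2p\;w\,\langle\xi_p,G_p\xi_p\rangle}{\sum_j\int dz\,J_j^2/n_j}.
\label{rate}
\end{equation}
The perturbation transfers atoms between solitons of the same tube, through the density minima. The bound \eqref{rate} becomes small when these minima are deep, so there is no conflict with the long lifetimes seen in Ref.~\cite{LNS}. However, no energy barrier protects the crystal.

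Any additional local nonlinearity, such as a Lee-Huang-Yang term, cancels from Eq.~\eqref{Q} as the contact term does, and hence cannot stabilize the crystal. Nor can sign changes of $u_j$ turn it into a local energy minimum. In that case $u_j$ is not the ground state of $L_-$, which then has a negative direction.

\section{Stable checkerboard crystal}

The sign of Eq.~\eqref{key} is reversed for dipoles along $x$ with $g_d>0$, while the inter-site interactions remain repulsive. This geometry needs no inversion of $g_d$. We take $\Delta\ge6$ and choose $k_c$, $n_0$ and $g_c$ as in Sec.~\ref{sec:lin}. Below, $D$ always denotes the function at $g=g_c$, and we abbreviate $D_0=D(0,0)$ and $D_2=D(0,2k_c)$. We impose periodic boundary conditions on an even number $N$ of tubes of length $2\pi M/k_c$.

\emph{For small $A$ there is an exact stationary checkerboard}
\begin{equation}
n_j(z)=n_0\left[1+(-1)^jA\cos k_cz+O(A^2)\right]
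\label{crystal}
\end{equation}
\emph{with $g=g_c+O(A^2)$. If}
\begin{equation}
\Gamma\equiv1-\frac{k_c^2}{2D_0}-\frac{9k_c^2}{4D_2}>0,
\label{Gamma}
\end{equation}
\emph{it is a local energy minimum, strict up to symmetries, and it is stable. This holds for $0<|A|<A_*$, with $A_*$ independent of $N$ and $M$. If $\Gamma<0$, it is dynamically unstable for large $M$. For $6\le\Delta\le60$, condition \eqref{Gamma} holds for every period $2\pi/k_c\ge4\pi\Delta$.}

We write $g=g_c-\pi\varepsilon/2n_0$, which shifts $D$ to $D-\varepsilon$. We look for densities $n_j=n_0[1+\rho(\theta)]$, where $\theta=k_cz+\pi j$. Up to a constant and a multiple of the population, the energy per tube and unit length is $n_0\mathcal F/8$, with
\begin{equation}
\mathcal F=\sum_\ell[D(\ell Q)-\varepsilon]\,|\rho_\ell|^2-k_c^2\left\langle\frac{\rho\,\rho_\theta^2}{1+\rho}\right\rangle .
\end{equation}
Here $\rho_\ell$ are the Fourier coefficients of $\rho$, and the brackets denote the average over $\theta$.

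Among even functions of zero mean, the linearized equation at $\varepsilon=0$ has the single zero mode $\cos\theta$, whose eigenvalue crosses zero linearly in $\varepsilon$. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}. It provides a locally unique smooth branch of solutions $\rho_A$, $\varepsilon(A)$, labeled by the coefficient $A$ of $\cos\theta$. Uniqueness implies that $\rho_{-A}(\theta)=\rho_A(\theta+\pi)$ and that $\varepsilon$ is even in $A$.

For $\rho=A_0+A\cos\theta+A_2\cos2\theta$, with $A_0$, $A_2$ and $\varepsilon$ of order $A^2$, we have to fourth order
\begin{multline}
\mathcal F=-\tfrac12\varepsilon A^2+D_0A_0^2+\tfrac12D_2A_2^2\\
-k_c^2\left(\tfrac12A_0+\tfrac34A_2\right)A^2+\tfrac18k_c^2A^4 .
\label{Landau}
\end{multline}
Higher harmonics do not contribute at this order. On the branch $A_0=0$, so to leading order $A_2=3k_c^2A^2/4D_2$ and
\begin{equation}
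\varepsilon=\frac{k_c^2A^2}{2}\left(1-\frac{9k_c^2}{4D_2}\right).
\label{eps}
\end{equation}
For $\Gamma>0$ we have $\varepsilon>0$. The crystal then appears continuously, on the side of the threshold where the uniform state is unstable.

We now consider arbitrary perturbations, following the method used for sideband instabilities of rolls \cite{Mielke}. Phases $\vartheta_j(z)$ add the nonnegative energy $\frac12\sum_j\int n_j\vartheta_j'^2$, so only the density needs attention. Its perturbations decompose into Bloch waves $n_0e^{i(\kappa_yj+\kappa z)}\eta(\theta)$, with $K=(\kappa_y,\kappa)$, $|\kappa_y|\le\pi$ and $|\kappa|\le k_c/2$. In the units of $\mathcal F$, their second-order energy is
\begin{multline}
\mathcal H_K[\eta]=\left\langle(1+\rho_A)\left|(k_c\partial_\theta+i\kappa)\frac{\eta}{1+\rho_A}\right|^2\right\rangle\\
+\sum_\ell\left[4n_0W(K+\ell Q)-\varepsilon\right]|\eta_\ell|^2 ,
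\end{multline}
with $W$ taken at $g_c$. We treat all $K$ together, which covers every $N$ and $M$.

At $A=0$ this form is diagonal, with entries $D(K+\ell Q)$ that vanish only for $K=0$, $\ell=\pm1$. For $A\neq0$ it changes by $O(A)\|\eta\|_{H^1}^2$, uniformly in $K$. It is hence positive outside any fixed neighborhood of $K=0$, once $A$ is small enough.

Near $K=0$ the form is coercive on the harmonics $\ell\ne\pm1$. Minimizing over them leaves a Hermitian $2\times2$ matrix $S$ in the basis $\sqrt2\cos\theta$, $\sqrt2\sin\theta$, which we label $c$ and $s$. The dipolar tail makes the entry $D(K)$ of the harmonic $\ell=0$ continuous but not smooth. We therefore replace it by an independent parameter $X$ close to $D_0$. The matrix $S(K,A,X)$ is then smooth, and it has the following properties.

(a) At $A=0$, its diagonal elements equal $\frac12[D(Q+K)+D(Q-K)]=d(K)+O(|K|^4)$, where $d$ is a positive definite quadratic form by Sec.~\ref{sec:lin}. Moreover, $|S_{cs}|=\frac12|D(Q+K)-D(Q-K)|=O(|K|^3)$.

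(b) The shift $\theta\to\theta+\pi$ shows that $S$ is even in $A$. The reflection $\theta\to-\theta$ shows that $S_{cc}$ and $S_{ss}$ are even in $K$, while $S_{cs}$ is odd.

(c) At $K=0$ the translation mode $\partial_\theta\rho_A$ is an exact zero mode. It is odd in $\theta$, and so it is unaffected by $X$. Thus $S_{ss}(0,A,X)=0$.

(d) At $K=0$ the even sector follows from the second variation of Eq.~\eqref{Landau}, with $X$ in place of $D_0$. Eliminating $\delta A_2$ and using Eq.~\eqref{eps} leaves $\varepsilon\,\delta A^2-k_c^2A\,\delta A\,\delta A_0+X\delta A_0^2$ at leading order. Eliminating $\delta A_0$ gives $S_{cc}(0,A,X)=k_c^2\Gamma_XA^2+O(A^4)$, where $\Gamma_X$ is Eq.~\eqref{Gamma} with $X$ in place of $D_0$.

We combine these properties and restore $X=D(K)$, which tends to $D_0$. As $(K,A)\to0$,
\begin{align}
S_{cc}&=d(K)+k_c^2\Gamma A^2+o(|K|^2+A^2),\nonumber\\
S_{ss}&=d(K)+O\big(|K|^2(|K|^2+A^2)\big),\\
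S_{cs}&=O\big(|K|(|K|^2+A^2)\big).\nonumber
\end{align}
For $\Gamma>0$, the product $S_{cc}S_{ss}$ is bounded below by a positive multiple of $|K|^2(|K|^2+A^2)$, and it dominates $|S_{cs}|^2$. Hence $S$ is positive definite for small $K\ne0$, and at $K=0$ its only zero mode is the translation.

In any finite box the spectrum is discrete. The second variation of the conserved quantity $E-\mu\sum_j\nu_j$, with $\mu$ the common chemical potential, is therefore coercive in $H^1$ apart from the translation and the $N$ phases. This quantity is then a Lyapunov functional, which proves stability \cite{GSS}. For $\Gamma<0$ we have instead $S_{cc}<0$ when $0<|\kappa|\ll|A|$ and $\kappa_y=0$. Such waves preserve all populations and fit into a long box, so Sec.~\ref{sec:lin} gives a growing mode.

It remains to verify Eq.~\eqref{Gamma} for $k_c\Delta\le1/2$. By Eq.~\eqref{DH}, and since $H$ decreases with $|k|$, both $D_0$ and $D_2$ are at least $H(0,2k_c)/b_c$. At $q=0$ we have $\bar\Theta_s\ge4t_s$. Keeping only $s\le\Delta^2$, we find
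\begin{equation*}
H(0,2k_c)\ge\frac{8(e^{-1/2}-e^{-\Delta^2/2})}{e^{1/2}\Delta^2}-2.8\,e^{-\Delta^2/2}>\frac{2.9}{\Delta^2}.
\end{equation*}
On the other hand,
\begin{equation*}
b_c\le\frac12\int_1^\infty\Theta_s(\pi)\,\frac{ds}{s}\le\ln\Delta+0.01 .
\end{equation*}
Here we used $\Theta_s(\pi)\le1$ for $s\le\Delta^2$, and for larger $s$ the Poisson sum $\Theta_s(\pi)=\Delta^{-1}\sqrt{2\pi s}\sum_{\ell\,{\rm odd}}e^{-s\pi^2\ell^2/2\Delta^2}$. Consequently,
\begin{equation}
1-\Gamma\le\frac{11}{4}\,(k_c\Delta)^2\,\frac{\ln\Delta+0.01}{2.9},
\end{equation}
which is below $0.98$ for $\Delta\le60$. This completes the proof. The same bound gives $\Gamma>0$ at any larger spacing if $k_c$ is small enough.

For the lattice of Ref.~\cite{LNS}, with $\Delta=6l_\perp=512$~nm, the result covers all periods above $6.5~\mu$m. For long periods the threshold tends to $a=-\frac12a_{dd}(1-\pi^2/\Delta^2)\simeq-0.36\,a_{dd}$, up to exponentially small overlap terms.

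\section{Summary}

We have determined the stability of the structures that inter-site interactions produce in a stack of quasi-1D dipolar BECs. Soliton filaments of any length are stable ground states, down to arbitrarily weak dipoles, and Eq.~\eqref{thr} is their exact binding threshold at small populations. For inverted or axial dipoles, a nodeless checkerboard with more than one period is always unstable. For dipoles normal to the stack, a checkerboard appears continuously at a staggered roton instability and persists for all times.

These results hold within the quasi-1D mean-field model. They concern the structures themselves, and they do not describe how likely a given quench is to produce them. The stable crystal has been constructed at small contrast and with periodic boundary conditions, as a local minimum of the energy. Whether it remains stable up to the regime of well-separated solitons is an open question.

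\begin{thebibliography}{99}
\bibitem{Lahaye} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. \textbf{72}, 126401 (2009).
\bibitem{Chomaz} L. Chomaz \emph{et al.}, Rep. Prog. Phys. \textbf{86}, 026401 (2023).
\bibitem{Mueller} S. M\"uller \emph{et al.}, Phys. Rev. A \textbf{84}, 053601 (2011).
\bibitem{Du} L. Du \emph{et al.}, Science \textbf{384}, 546 (2024).
\bibitem{LNS} K. {\L}akomy, R. Nath, and L. Santos, Phys. Rev. A \textbf{85}, 033618 (2012); arXiv:1107.3132.
\bibitem{Molecules} K. {\L}akomy, R. Nath, and L. Santos, Phys. Rev. A \textbf{86}, 013610 (2012); arXiv:1205.0982.
\bibitem{Nadiger} S. Nadiger, S. M. Jose, R. Ghosh, I. Kaur, and R. Nath, arXiv:2310.11274.
\bibitem{Polvara} C. Polvara, N. Verma, S. Gopalakrishnan, and V. Oganesyan, arXiv:2610.38801.
\bibitem{Kollath} C. Kollath, J. S. Meyer, and T. Giamarchi, Phys. Rev. Lett. \textbf{100}, 130403 (2008).
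\bibitem{Mixtures} T. Bland \emph{et al.}, arXiv:2203.11119; S. Li, U. N. Le, and H. Saito, Phys. Rev. A \textbf{105}, L061302 (2022); W. Kirkby \emph{et al.}, arXiv:2301.08007.
\bibitem{Bao} W. Bao, N. Ben Abdallah, and Y. Cai, SIAM J. Math. Anal. \textbf{44}, 1713 (2012).
\bibitem{Bhattarai} S. Bhattarai, arXiv:1509.00425.
\bibitem{LiebLoss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (AMS, Providence, 2001), Theorem 7.8.
\bibitem{HK} T. Hmidi and S. Keraani, Int. Math. Res. Not. \textbf{2005}, 2815 (2005).
\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).
\bibitem{Fourier} E. Lenzmann and J. Sok, Int. Math. Res. Not. \textbf{2021}, 15040 (2021); L. Bugiera, E. Lenzmann, and J. Sok, SIAM J. Math. Anal. \textbf{54}, 6119 (2022).
\bibitem{Local} R. G. Casten and C. J. Holland, J. Differ. Equ. \textbf{27}, 266 (1978); H. Matano, Publ. RIMS \textbf{15}, 401 (1979); J. Carr, M. E. Gurtin, and M. Slemrod, Arch. Ration. Mech. Anal. \textbf{86}, 317 (1984).
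\bibitem{LM} O. Lopes and M. Mari\c{s}, J. Funct. Anal. \textbf{254}, 535 (2008).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971).
\bibitem{Mielke} A. Mielke, Commun. Math. Phys. \textbf{189}, 829 (1997).
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74}, 160 (1987).
\end{thebibliography}

\end{document}
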